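# Quantum Stäckel Transform and Reciprocal Transformations for Integrable Systems with Nonlinear Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize the multiparameter generalized Stäckel transform without assuming linearity in the parameters or separability. For any star product, the quantum transform is an isomorphism between the full algebras of integrals of the two systems, and a noncommutative Jacobian makes it preserve Hermiticity. The classical preservation theorems are the case of first order in $\hbar$.

We then show that the transform exists exactly, and not only as a formal series. For commuting self-adjoint operators that depend analytically on the parameters, in Berezin–Toeplitz or bounded Weyl quantization, it produces commuting self-adjoint operators for all small $\hbar$.

**Keywords:** generalized Stäckel transform, quantum integrable systems, reciprocal transformation, multiparameter spectral problem

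## 1 Introduction

The Stäckel transform [1], or coupling-constant metamorphosis [2], exchanges a coupling constant of a Hamiltonian with the value of its energy. Sergyeyev and Błaszak [3] extended it to $k$ Hamiltonians in involution that depend nonlinearly on $k$ parameters. They proved that Liouville integrability, superintegrability and noncommutative integrability survive, and that the equations of motion undergo a reciprocal transformation. See [4, 5, 6] for later developments.

The quantum theory is more restricted. Kalnins, Miller and Post [7] treat one parameter that multiplies a potential, with integrals polynomial in it. The survey [8, Section 8.4] observes that in general it is unclear how to substitute an operator for a coupling constant. With several parameters, commuting operators have been obtained from linear separation relations [9, 10, 12] and from Manin matrices [11].

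In this paper we define the substitution under the hypotheses of [3] on the principal symbols. We show that it identifies the whole algebras of quantum integrals (Propositions 1 and 2). Reduction modulo $\hbar^2$ returns the preservation theorems of [3]. Next we quantize the reciprocal transformation and construct its determinant, which restores Hermiticity (Proposition 3).

Our main result is Proposition 4, which replaces formal series by operators on a Hilbert space. It gives exactly commuting self-adjoint Hamiltonians whose joint spectrum is that of a nonlinear multiparameter eigenvalue problem. For $k=1$, self-adjoint operator roots are known under a monotonicity condition, with no small parameter [13]. Linear problems on tensor products are the subject of [14]. We know of no earlier result of this kind for several nonlinear parameters. The proposition requires analytic dependence on the parameters, bounded symbols and small $\hbar$. For unbounded operators our results are only algebraic.

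Several tools are borrowed. Left ideals and deformed Koszul complexes come from quantum reduction [15], where involutions were studied in [16]. Extracting a determinant from a map of Koszul complexes is classical in residue theory [17], and such complexes underlie multivariable functional calculus [18]. Working modulo $\hbar^2$, and conjugating by the square root of a determinant, both appear in [9] for the linear separated case.

## 2 Quantum Stäckel transform: definition and duality

Let $(M,P)$ be a Poisson manifold and $N\in\{2,3,\dots,\infty\}$. Fix a star product modulo $\hbar^N$. This is an associative product
$$u\star v=uv+\sum_{0<m<N}\hbar^mB_m(u,v)$$
with unit $1$, where the $B_m$ are bidifferential operators and $B_1(u,v)-B_1(v,u)=i\{u,v\}$.

For an open subset $U$ of the product of $M$ with a parameter space, let $\mathcal A(U)$ be $C^\infty(U)[[\hbar]]$ modulo $\hbar^N$. The product acts on $x\in M$ only, so the parameters are central. We denote elements of $\mathcal A(U)$ by capitals and omit $\star$. The coefficient of $\hbar^0$ is the *principal symbol*.

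Let $U\subset M\times\mathbb R^k$, and let $H_1,\dots,H_k\in A=\mathcal A(U)$ commute and have real principal symbols $h_i(x,\alpha)$. Assume that
$$\Phi:(x,\alpha)\mapsto(x,h(x,\alpha))\ \text{ is a diffeomorphism of $U$ onto an open set }\tilde U.\tag{1}$$
Locally this is the condition $\det(\partial h/\partial\alpha)\ne0$ of [3]. Write $\Phi^{-1}(x,\beta)=(x,\tilde h(x,\beta))$. The functions $\tilde h_i$ and $\tilde u=u\circ\Phi^{-1}$ are the classical transforms of the generators and of a function $u$.

Put $V=\{(x,\alpha,\beta):(x,\alpha)\in U,\ (x,\beta)\in\tilde U\}$. The algebra $R=\mathcal A(V)$ contains both $A$ and $\tilde A=\mathcal A(\tilde U)$. The closed submanifold $\Gamma=\{\beta=h(x,\alpha)\}\subset V$ projects diffeomorphically onto $U$ and onto $\tilde U$.

For a $k$-tuple $F$ in any algebra $R$, let $I_F=\sum_iRF_i$. Let $\Lambda$ be the exterior algebra on $e_1,\dots,e_k$, with contractions $\iota_i$ and basis $e_\mu$, $\mu\subset\{1,\dots,k\}$. On $R\otimes\Lambda$ define
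$$d_F(X\omega)=\sum_iXF_i\,\iota_i\omega .$$
If the $F_i$ commute, then $d_F^2=0$, and we obtain the Koszul complex $\mathcal K(F)$ of free left $R$-modules.

**Lemma 1.** *Let $F_1,\dots,F_k\in R$ commute. Suppose that their principal symbols $f_i$ are real, have common zero set $\Gamma$, and have independent differentials along $\Gamma$. Then $\mathcal K(F)$ is exact in positive degrees, and $R=\tilde A\oplus I_F=A\oplus I_F$.*

*Proof.* The Koszul complex of $f$ over $C^\infty(V)$ is a resolution of $C^\infty(\Gamma)$. This standard fact follows from Hadamard's lemma near $\Gamma$, from $\sum f_i^2\neq0$ elsewhere, and from a partition of unity. Restriction identifies $C^\infty(\tilde U)$ with $C^\infty(\Gamma)$. Hence the complex
$$\cdots\to R\otimes\Lambda^2\to(R\otimes\Lambda^1)\oplus\tilde A\to R\to0,$$
in which $\tilde A$ is mapped by inclusion, is exact modulo $\hbar$.

A cycle of order $\hbar^m$ therefore equals the boundary of an element of order $\hbar^m$, up to a cycle of order $\hbar^{m+1}$. Iteration proves exactness. Exactness at the last two terms gives $R=\tilde A\oplus I_F$. The same argument applies to $A$, and also applies with $\beta$ held fixed. $\square$

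From now on $F_i=H_i-\beta_i$. Define the *quantum Stäckel transform* $\tau:R\to\tilde A$ as the projection along $I_F$, and set
$$\tilde H_j=\tau(\alpha_j),\qquad G_j=\alpha_j-\tilde H_j .$$
The principal symbol of $\tau(X)$ is that of $X$ restricted to $\Gamma$. In particular, $\tilde H_j$ has principal symbol $\tilde h_j$.

**Proposition 1.** *The following assertions hold:*

i) *the $\tilde H_j$ commute, and $I_G=I_F$;*

ii) *$\tau:A\to\tilde A$ is bijective, and its inverse is the transform generated by $\tilde H_1,\dots,\tilde H_k$;*

iii) *if $K=\sum_mK_m\alpha^m$ is polynomial in $\alpha$, then $\tau(K)=\sum_mK_m\tilde H^m$.*

Thus $\tau$ substitutes $\tilde H$ for $\alpha$ from the right, and it extends this operation to arbitrary smooth dependence on $\alpha$.

*Proof.* As $I_F$ is a left ideal, $\tau$ is left $\tilde A$-linear. If $K$ commutes with all $F_i$, then $I_FK\subset I_F$. Hence $XK\equiv\tau(X)K\equiv\tau(X)\tau(K)$ modulo $I_F$, that is,
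$$\tau(XK)=\tau(X)\tau(K)\qquad\text{for all }X\in R.\tag{2}$$
Applying (2) to the central elements $\alpha_j$ gives iii) and the commutativity of the $\tilde H_j$.

Lemma 1 now applies to $G$, so $R=\tilde A\oplus I_G=A\oplus I_G$. Since $I_G\subset I_F$ and both are complements of $\tilde A$, they coincide. The two transforms are therefore projections along the same subspace, which proves ii). $\square$

**Remark 1.** Commutativity of the $H_i$ is necessary for this definition. Indeed, if $R=\tilde A\oplus I_F$, the above proof gives $A\cap I_F=0$, and $[H_i,H_j]$ lies in this intersection.

## 3 Quantum Stäckel transform and (super)integrability

Let $Z\subset A$ consist of all elements commuting with $H_1,\dots,H_k$. Define $\tilde Z\subset\tilde A$ in the same way from $\tilde H_1,\dots,\tilde H_k$.

**Proposition 2.** *The map $\tau:Z\to\tilde Z$ is an isomorphism of algebras, with $\alpha_i\mapsto\tilde H_i$ and $H_i\mapsto\beta_i$. For any functions $u_1,\dots,u_r$ on $U$, the covectors $d_xh_i,d_xu_l$ at $(x,\alpha)$ span the same space as $d_x\tilde h_i,d_x\tilde u_l$ at $\Phi(x,\alpha)$.*

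We discuss the consequences before giving the proof. Every algebraic relation among quantum integrals is preserved, with the parameters and the generating Hamiltonians exchanged. The number of integrals with independent principal symbols is preserved too. Hence quantum Liouville integrability, superintegrability and noncommutative integrability all pass to the transformed system.

For $N=2$, every Poisson manifold carries the product $uv+\frac{i\hbar}{2}\{u,v\}$. Proposition 2 then says that $u\mapsto\tilde u$ maps the functions in involution with all $h_i$ onto those in involution with all $\tilde h_i$, and that on these functions
$$\{\tilde u,\tilde v\}=\{u,v\}\circ\Phi^{-1}.$$
This contains Proposition 1 of [3]. It also preserves closure under the bracket and the rank of the matrix of brackets, which gives Proposition 2 of [3].

For general $N$, call an involutive family *quantizable modulo $\hbar^N$* if it consists of principal symbols of commuting elements.

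**Corollary 1.** *An involutive family $h_1,\dots,h_k,u_1,\dots,u_r$ satisfying (1) is quantizable modulo $\hbar^N$ if and only if its Stäckel transform is. Thus the order at which quantization is obstructed is a Stäckel invariant.*

*Proof of Proposition 2.* By (2), $\tau$ is multiplicative on $Z$. Since the $\alpha_i$ are central, $\tau(Z)\subset\tilde Z$. The same reasoning applies to the inverse transform, so $\tau(Z)=\tilde Z$. The last assertion follows from (1) and the chain rule:
$$d_xh_i=-\sum_j\frac{\partial h_i}{\partial\alpha_j}d_x\tilde h_j,\qquad d_x\tilde u=d_xu+\sum_j\frac{\partial u}{\partial\alpha_j}d_x\tilde h_j.\qquad\square$$

## 4 Reciprocal transformations and the quantum Jacobian

Since $I_F=I_G$, we can write $F_i=\sum_jC_{ij}G_j$. Differentiating in $\alpha$ shows that the principal symbol $c_{ij}$ of $C_{ij}$ equals $\partial h_i/\partial\alpha_j$ on $\Gamma$. Multiplying on the right by any $X\in R$, we obtain
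$$[H_i,X]\equiv-\sum_jC_{ij}[\tilde H_j,X]\pmod{I_F}.$$
This is the reciprocal transformation for the Heisenberg equations. Its leading term is the relation between Hamiltonian vector fields on the common level surface found in [3, Section 4].

Assume now that $\overline{u\star v}=\bar v\star\bar u$ and $\bar\hbar=\hbar$, and denote conjugation by $*$. Even when $H_i^*=H_i$, the $\tilde H_j$ are usually not Hermitian. A quantization of $\det c$ repairs this for all integrals at once.

**Proposition 3.** *Let $H_i^*=H_i$. There is a Hermitian $\Delta\in\tilde A$, with principal symbol $|\det(\partial h/\partial\alpha)|\circ\Phi^{-1}$, such that*
$$\Delta\,\tau(K)=\tau(K^*)^*\Delta\qquad\text{for all }K\in Z.\tag{3}$$
*The elements $\hat H_j=\Delta^{1/2}\tilde H_j\Delta^{-1/2}$ are Hermitian and commute. The map $K\mapsto\hat K=\Delta^{1/2}\tau(K)\Delta^{-1/2}$ is a $*$-isomorphism of $Z$ onto their centralizer.*

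In particular, Corollary 1 also holds for Hermitian quantizations. We isolate the algebraic part of the proof, as it will be used twice more.

**Lemma 2.** *Let $R$ be a $*$-algebra, $\tilde A$ a $*$-subalgebra, and $F_i$ commuting Hermitian elements with $R=\tilde A\oplus I_F$. Let $\tau$ be the projection onto $\tilde A$, and let $G_j=\alpha_j-\tau(\alpha_j)$ with $\alpha_j$ central. Suppose that $I_G=I_F$ and that $\mathcal K(G)$ is exact in positive degrees.*

*Let $\phi:\mathcal K(F)\to\mathcal K(G)$ be a left $R$-linear chain map which is the identity in degree zero, and write $\phi(e)=\Theta e$ for $e=e_1\wedge\dots\wedge e_k$. Then $J=\tau(\Theta^*)$ and $J^*$ both satisfy (3), in place of $\Delta$, for every $K$ commuting with the $F_i$.*

*Proof.* By (2), $L=\tau(K)$ commutes with the $G_j$. Right multiplication of coefficients by $K$ and by $L$ therefore gives left $R$-linear chain endomorphisms $r_K$ of $\mathcal K(F)$ and $r_L$ of $\mathcal K(G)$.

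The chain map $\phi r_K-r_L\phi$ sends $1$ to $K-L\in I_G$. Its source is free and its target is a resolution, so it equals $d_G\eta+\eta d_F$ for some left $R$-linear $\eta$ of degree one. Since $\eta(e)=0$, evaluation at $e$ gives
$$(K\Theta-\Theta L)e=\sum_iF_i\,\eta(\iota_ie).$$
Taking adjoints, we find $\Theta^*K^*-L^*\Theta^*\in I_F$. Now (2) yields $J\tau(K^*)=\tau(K)^*J$. Replacing $K$ by $K^*$ proves the claim for $J$, and taking adjoints proves it for $J^*$. $\square$

*Proof of Proposition 3.* Put $\phi_0(e_\mu)=\sum_\nu\det(c_{\mu\nu})e_\nu$, where $c_{\mu\nu}$ is the submatrix with rows $\mu$ and columns $\nu$. This is a chain map modulo $\hbar$.

We correct it by induction on $|\mu|$, starting with $\phi(e_i)=\sum_jC_{ij}e_j$. For $|\mu|\ge2$, the element $\phi(d_Fe_\mu)-d_G\phi_0(e_\mu)$ is a cycle of order $\hbar$. By the proof of Lemma 1 it equals $d_Gw$ with $w$ of order $\hbar$. Set $\phi(e_\mu)=\phi_0(e_\mu)+w$.

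The resulting $\Theta$ has principal symbol $\det c$. By Lemma 2, $\Delta=\pm(J+J^*)/2$ satisfies (3). We choose the locally constant sign so that its principal symbol is positive.

Solving order by order gives a unique square root of $\Delta$ with positive principal symbol. It is invertible, and it is Hermitian by uniqueness. Equation (3) now says that the transform of $K^*$ is $(\hat K)^*$. The rest follows from Proposition 2. $\square$

## 5 Exact Stäckel transform for self-adjoint operators

In this section $M$ is either a compact connected prequantizable Kähler manifold with Berezin–Toeplitz quantization, or $\mathbb R^{2n}$ with Weyl quantization. Let $C_b^\infty$ be the space of smooth functions with all derivatives bounded. Let $T=T_\hbar$ be the quantization map from $C_b^\infty$ to the algebra $\mathcal B$ of bounded operators on the Hilbert space $\mathcal H_\hbar$.

We use the following known properties [19, 20, 21]:
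$$T(1)=1,\qquad T(\bar u)=T(u)^*,\qquad\lim_{\hbar\to0}\|T(u)\|=\sup|u|,$$
$$T(u)T(v)=\sum_{m<N}\hbar^mT(B_m(u,v))+O(\hbar^N)\quad\text{for every finite }N.$$
Here $B_0(u,v)=uv$, and the $B_m$ define a star product as in Section 4. The bounds on $\|T(u)\|$ and on the remainder are uniform on bounded subsets of $C_b^\infty$, by the Banach–Steinhaus theorem. For real $u$, the limit formula implies that the spectrum of $T(u)$ lies within $o(1)$ of $[\inf u,\sup u]$.

Let $Q\subset\mathbb R^k$ be a product of $k$ compact intervals. Let $\Omega_j$ be the open complex $\varepsilon$-neighbourhood of the $j$th interval, and put $\Omega=\prod_j\Omega_j$. Now $R$ denotes the Banach algebra of continuous maps $\bar\Omega\to\mathcal B$ that are holomorphic in $\Omega$. It has the supremum norm and the involution $X^*(\alpha)=X(\bar\alpha)^*$. The constants $\mathcal B$ play the role of $\tilde A$.

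A *symbol* is a holomorphic map from a neighbourhood of $\bar\Omega$ to $C_b^\infty$. An $\hbar$-dependent $X\in R$ is *semiclassical* if there are symbols $u_m$ such that
$$X=\sum_{m<N}\hbar^mT(u_m)+O(\hbar^N)\quad\text{for every finite }N.$$
Its principal symbol is $u_0$, and its full symbol is $\sum\hbar^mu_m$.

Fix $\beta\in\mathbb R^k$. We assume that there are $\kappa>0$ and a map $a$ from $M$ to the interior of $Q$, with components in $C_b^\infty$, such that
$$h(x,a(x))=\beta,\qquad|h(x,\alpha)-\beta|\ge\kappa|\alpha-a(x)|\quad\text{for }x\in M,\ \alpha\in Q.\tag{4}$$
For compact $M$, this just says that $h(x,\alpha)=\beta$ has a unique solution in $Q$ for each $x$, and that this solution is interior and has nonzero Jacobian.

For commuting operators $Y_j$ with spectra in $\Omega_j$, define the right substitution
$$X(Y)=\frac1{(2\pi i)^k}\oint_{\partial\Omega_1}\!\!\cdots\oint_{\partial\Omega_k}X(\zeta)\prod_j(\zeta_j-Y_j)^{-1}\,d\zeta .$$

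**Proposition 4.** *Let $H_1,\dots,H_k\in R$ be commuting Hermitian semiclassical elements whose principal symbols satisfy (4). After decreasing $\varepsilon$ if necessary, the following assertions hold for all sufficiently small $\hbar$:*

i) *there is exactly one tuple of commuting operators $\tilde H_j$, with spectra in $\Omega_j$, such that $H_i(\tilde H)=\beta_i$ for all $i$;*

ii) *there is an invertible positive operator $\Delta$ such that*
$$K\mapsto\hat K=\Delta^{1/2}K(\tilde H)\Delta^{-1/2}$$
*is a $*$-homomorphism on the algebra of all $K\in R$ commuting with the $H_i$; in particular, the operators $\hat H_j=\Delta^{1/2}\tilde H_j\Delta^{-1/2}$ are self-adjoint and commute with each other and with every $\hat K$;*

iii) *for $\alpha\in\Omega$, a vector $v$ satisfies $H_i(\alpha)v=\beta_iv$ for all $i$ if and only if $\tilde H_jv=\alpha_jv$ for all $j$, and the same holds for sequences of approximate eigenvectors;*

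iv) *$\hat H_j$ and $\Delta$ are semiclassical, with principal symbols $a_j$ and $|\det(\partial h/\partial\alpha)(x,a(x))|$; if $K$ is semiclassical, so are $K(\tilde H)$ and $\hat K$, and the full symbol of $K(\tilde H)$ is the transform of Section 2 at the given $\beta$.*

There are no remainder terms in i)–iii). We do not assume that $H_i(\alpha)$ commutes with $H_j(\alpha')$ for $\alpha\neq\alpha'$, or that the Jacobian matrix is definite. When $M$ is compact, $\mathcal H_\hbar$ is finite-dimensional, and the spectral theorem for the $\hat H_j$ gives the following.

**Corollary 2.** *For compact $M$ and small $\hbar$, all eigenvalues $\alpha\in\Omega$ of the nonlinear problem $H_i(\alpha)v=\beta_iv$, $i=1,\dots,k$, are real. The eigenspaces span $\mathcal H_\hbar$ and are mutually orthogonal for the scalar product $\langle\Delta\,\cdot,\cdot\rangle$.*

The proof uses a contracting homotopy for almost commuting operators. Estimates for linear maps on $R\otimes\Lambda$ refer to the operator norm.

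**Lemma 3.** *Let $Y_j\in\mathcal B$ have spectra in $\Omega_j$. Suppose that their norms, and their resolvents on $\partial\Omega_j$, are bounded by $C_0$, and that $\|[Y_j,Y_l]\|\le\delta$. Put $\partial=d_{\alpha-Y}$. Then there are linear maps $s$ of degree one and $E$ of degree zero such that*
$$\partial s+s\partial=1-E+O(\delta),\qquad E\partial=O(\delta).\tag{5}$$
*The map $E$ vanishes in positive degrees and projects $R$ onto $\mathcal B$. The norms of $s$ and $E$ and the implied constants depend only on $C_0$ and $\Omega$.*

*If $\delta=0$, then $EX=X(Y)$, $R=\mathcal B\oplus I_{\alpha-Y}$, and $\mathcal K(\alpha-Y)$ is exact in positive degrees.*

*Proof.* Let $r_j$ be right multiplication by $\alpha_j-Y_j$, and define
$$E_jX=\frac1{2\pi i}\oint_{\partial\Omega_j}X|_{\alpha_j=\zeta}(\zeta-Y_j)^{-1}d\zeta,\qquad D_jX=\frac1{2\pi i}\oint_{\partial\Omega_j}X|_{\alpha_j=\zeta}\frac{(\zeta-Y_j)^{-1}}{\zeta-\alpha_j}d\zeta .$$
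Cauchy's formula gives
$$r_jD_j=1-E_j,\qquad D_jr_j=1,\qquad E_jr_j=0.$$
Near $\alpha_j\in\partial\Omega_j$ we thus have $D_jX=(X-E_jX)(\alpha_j-Y_j)^{-1}$. So $D_jX\in R$, and $D_j$ is bounded by the maximum principle. The same formulas show that $[E_j,r_l]$ and $[D_j,r_l]$ are $O(\delta)$ for $l\ne j$.

Write $e_j$ also for exterior multiplication, and put $s_j=D_je_j$ and $\pi_j=E_j\iota_je_j$. Since $\partial=\sum_lr_l\iota_l$, we obtain
$$\partial s_j+s_j\partial=1-\pi_j+O(\delta),\qquad[\partial,\pi_j]=O(\delta).$$
Set $s=\sum_js_j\pi_{j-1}\cdots\pi_1$ and $E=\pi_k\cdots\pi_1$. The first relation in (5) follows by telescoping, and the second follows from $\partial E=0$. The assertions for $\delta=0$ are then immediate. $\square$

*Proof of Proposition 4.* Put $F_i=H_i-\beta_i$ and $d=d_F$. The exact identity $d^2=0$ will allow us to remove the errors of the symbolic calculus.

*Step 1: division of symbols.* Regard $f=h-\beta$ and $g=\alpha-a(x)$ as columns, and put
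$$c=\int_0^1\frac{\partial h}{\partial\alpha}(x,a+tg)\,dt,\qquad\sigma=(\det c)^2+f^{\mathsf T}f .$$
Then $f=cg$. By (4), $|\det c|\ge\kappa^k$ at $\alpha=a(x)$. By uniform continuity, $|\det c|\geq\kappa^k/2$ on a uniform neighbourhood of this graph. On the rest of $M\times Q$, (4) bounds $|f|$ from below.

Hence $\sigma$ is bounded away from zero on $M\times Q$, and $1/\sigma$ is a symbol once $\varepsilon$ is small. The matrix
$$q=\sigma^{-1}\big(\det c\cdot\operatorname{adj}c+gf^{\mathsf T}\big)$$
satisfies
$$qf=g,\qquad 1-cq=\sigma^{-1}\big(f^{\mathsf T}f\cdot1-ff^{\mathsf T}\big).\tag{6}$$

*Step 2: the decomposition $R=\mathcal B\oplus I_F$.* Apply Lemma 3 to $Y_j=T(a_j)$, with $\delta=O(\hbar)$. Define left $R$-linear maps by
$$\phi_0(e_\mu)=\sum_\nu T(\det c_{\mu\nu})e_\nu,\qquad\chi(e_\mu)=\sum_\nu T(\det q_{\mu\nu})e_\nu,$$
$$\eta(e_l)=\sum_iT(f_i/\sigma)\,e_i\wedge e_l .$$
The first two are the identity in degree zero. From $f=cg$ and (6) we get
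$$\partial\phi_0=\phi_0d+O(\hbar),\qquad d\chi=\chi\partial+O(\hbar),\tag{7}$$
and, in degree one,
$$1-\chi\phi_0=d\eta+O(\hbar).\tag{8}$$

By (5) and (7), the operator $\Pi=E+d\chi s$ on $R$ equals $1+O(\hbar)$, so it is invertible. Thus
$$X=E\Pi^{-1}X+d\chi s\Pi^{-1}X\in\mathcal B+I_F\qquad\text{for every }X\in R.$$

To see that the sum is direct, let $X=dw\in\mathcal B$ with $w$ of degree one. Write $\approx$ for equality up to $O(\hbar\|w\|)$. By (7), $X\approx\partial\phi_0w$, so (5) gives $X=EX\approx0$. Therefore $\partial\phi_0w\approx0$, and (5) gives $\phi_0w\approx\partial s\phi_0w$. Using (8) and (7), we conclude that
$$w\approx\chi\phi_0w+d\eta w\approx d(\chi s\phi_0w+\eta w).$$
Subtract the last expression from $w$. Since $d^2=0$, the result $w'$ satisfies $dw'=X$ exactly. Moreover $\|w'\|\le\|w\|/2$ for all $\hbar$ below a threshold independent of $w$. Iteration gives $X=0$.

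The projection onto $\mathcal B$ along $I_F$ is therefore $\tau=E\Pi^{-1}=E+O(\hbar)$. In particular, it is bounded uniformly in $\hbar$.

*Step 3: proof of i) and iii).* Formula (2) uses only the direct sum decomposition, so it holds here. The operators $\tilde H_j=\tau(\alpha_j)=Y_j+O(\hbar)$ consequently commute. They are close to the self-adjoint $Y_j$, so they satisfy the hypotheses of Lemma 3 with $\delta=0$ and a uniform $C_0$. From now on $\partial,s,E_j,D_j$ are built from $\tilde H$. This changes $\partial$ by $O(\hbar)$, so (7) remains valid.

For $G=\alpha-\tilde H$ we have $I_G\subset I_F$, and both are complements of $\mathcal B$. Hence $I_G=I_F$ and $\tau(X)=X(\tilde H)$. In particular, $H_i(\tilde H)=\beta_i$.

If $Y'$ is another tuple as in i), Lemma 3 gives $I_F\subset I_{\alpha-Y'}$. These are again complements of $\mathcal B$, so they coincide, and $Y_j'=\tau(\alpha_j)$. This proves i).

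Finally, $I_F=I_G$ means that each of the tuples $F$ and $G$ is a left $R$-linear combination of the other. Evaluating at $\alpha$ proves iii).

*Step 4: asymptotic expansions.* By Hadamard's formula and (6), every symbol can be written as $u=u(x,a(x))+\sum_iu^if_i$ with symbols $u^i$. If $X$ is semiclassical with principal symbol $u$, it follows that
$$X=T\big(u(x,a(x))\big)+\sum_iT(u^i)F_i+\hbar X',$$
where $X'$ is semiclassical. Iterate this and apply $\tau$, which is uniformly bounded and annihilates $I_F$. We find that $\tau(X)$ is semiclassical.

The full symbols of the $H_i$ commute, because an expansion determines its symbols. The same recursion with $\star$ computes the decomposition of Lemma 1 near the graph of $a$, at fixed $\beta$. This identifies the full symbol of $\tau(X)$.

In particular, each $G_j$ is semiclassical. Repeat the argument with the one-variable division $u=u|_{\alpha_j=a_j}+u'g_j$. It shows that $E_j$ and $D_j$, and hence $s$, preserve semiclassical elements.

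*Step 5: self-adjointness.* Let $\phi$ be the identity in degree zero. Define it by induction on $|\mu|$, extending left $R$-linearly at each stage:
$$\phi(e_\mu)=\phi_0(e_\mu)+sw_\mu,\qquad w_\mu=\phi(de_\mu)-\partial\phi_0(e_\mu).$$
For $|\mu|=1$ we have $w_\mu\in I_F=I_G$. For $|\mu|>1$ we have $\partial w_\mu=0$ by induction. In both cases (5) gives $\partial sw_\mu=w_\mu$, so $\phi$ is an exact chain map.

By (7), Step 4 and induction, $w_\mu$ is semiclassical and $O(\hbar)$. The top coefficient $\Theta$ is thus semiclassical with principal symbol $\det c$. So $J=\tau(\Theta^*)$ is semiclassical with principal symbol $\det c(x,a(x))$. This real function has constant sign and modulus at least $\kappa^k$.

For the appropriate sign and small $\hbar$, we therefore have
$$\Delta=\pm(J+J^*)/2\ \ge\ \kappa^k/2 .$$
Lemma 2 gives (3) as an exact operator identity. Together with (2), this proves ii).

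It remains to check that $\Delta^{\pm1/2}$ are semiclassical. Quantize the formal square root of the full symbol of $\Delta$, truncated at order $N$. This gives a self-adjoint $S$, bounded below by a positive constant, with $S^2=\Delta+O(\hbar^N)$. The square root is Lipschitz on operators with a common positive lower bound, so $S=\Delta^{1/2}+O(\hbar^N)$. The formal inverse similarly approximates $\Delta^{-1/2}$. This completes the proof of iv). $\square$

## 6 Examples

Our first example concerns unbounded operators and needs no small parameter. Let $\mathcal D$ be the algebra of differential operators on a manifold with a positive density $\rho$, and take $R=\mathcal D[\alpha]$. Suppose that the operators
$$H_i=H_i^{(0)}+\sum_jW_{ij}\alpha_j$$
commute for all $\alpha$. Here the $H_i^{(0)}$ are formally self-adjoint and of any order, and $W$ is an invertible matrix of real functions. The terms linear in $\alpha$ in $[H_i,H_m]=0$ give
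$$[H_i^{(0)},W_{ml}]=[H_m^{(0)},W_{il}].\tag{9}$$
Put $\tilde H=W^{-1}(\beta-H^{(0)})$, so that $F=WG$. By (9),
$$0=[F_i,F_m]=\sum_{j,l}W_{ij}W_{ml}[G_j,G_l].$$
Hence the $\tilde H_j$ commute; compare [9, 11]. The algebraic conclusions of Lemma 3 for $\delta=0$ hold, with polynomial division in place of the Cauchy integrals.

The map $e_\mu\mapsto\sum_\nu\det(W_{\mu\nu})e_\nu$ is an exact chain map. Indeed, the coefficients of its defect are sums over permutations $\pi$ of the form
$$\sum_\pi\operatorname{sgn}\pi\,\big[H^{(0)}_{i_{\pi1}},\,W_{i_{\pi2}j_2}\cdots W_{i_{\pi p}j_p}\big],$$
and these vanish by the Leibniz rule and (9). Lemma 2 thus applies with $J=\det W$.

Consequently, $\sum K_m\alpha^m\mapsto\sum K_m\tilde H^m$ is a homomorphism on the integrals that are polynomial in $\alpha$. It sends formally self-adjoint integrals to differential operators that are formally self-adjoint for the density $|\det W|\rho$. This extends the quantum transform of [7] to any number of couplings.

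In the second example all the parameters enter nonlinearly. Let $M=(S^2)^k$, and let $\mathbf S_i$ be the Toeplitz quantization of the unit vector $\mathbf s_i$ on the $i$th sphere. It is a multiple of the spin operator of spin $\ell=1/(2\hbar)$. For real $\gamma$ and $b$ with $|b|\le1$, consider
$$H_i(\alpha)=\alpha_i+\gamma\Big(bS_i^z+\sum_{l\ne i}\frac{\mathbf S_i\cdot\mathbf S_l}{\alpha_i-\alpha_l}\Big).$$
These are Gaudin Hamiltonians [22] in a magnetic field, shifted by scalars, so they commute.

Take $|\beta_i-\beta_l|\ge3$ for $i\neq l$, $Q=\prod_i[\beta_i-1,\beta_i+1]$, and $2k|\gamma|<1$. On $Q$ we have $|\alpha_i-\alpha_l|\ge1$. The map $\alpha\mapsto\alpha+\beta-h(x,\alpha)$ sends $Q$ into its interior, and its Lipschitz constant in the maximum norm is at most $2(k-1)|\gamma|<1$. Thus (4) holds.

By Proposition 4, for all large $\ell$ there are commuting Hermitian matrices $\hat H_j$ whose joint eigenvalues are precisely the pole positions $\alpha\in\Omega$ at which $H(\alpha)$ has the joint eigenvalue $\beta$. These positions are real, and there are $(2\ell+1)^k$ of them, counted with multiplicity. For $b=0$ the total spin is an integral independent of $\alpha$. It is fixed by $\tau$ and commutes with $\Delta$ by (3), so the new system retains the full $SU(2)$ symmetry.

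## References

[1] C. P. Boyer, E. G. Kalnins, W. Miller Jr., Stäckel-equivalent integrable Hamiltonian systems, SIAM J. Math. Anal. 17 (1986), 778–797.

[2] J. Hietarinta, B. Grammaticos, B. Dorizzi, A. Ramani, Coupling-constant metamorphosis and duality between integrable Hamiltonian systems, Phys. Rev. Lett. 53 (1984), 1707–1710.

[3] A. Sergyeyev, M. Błaszak, Generalized Stäckel transform and reciprocal transformations for finite-dimensional integrable systems, J. Phys. A 41 (2008), 105205; arXiv:0706.1473.

[4] M. Błaszak, K. Marciniak, On reciprocal equivalence of Stäckel systems, arXiv:1201.0446.

[5] A. Sergyeyev, Coupling constant metamorphosis as an integrability-preserving transformation for general finite-dimensional dynamical systems and ODEs, arXiv:1008.1575.

[6] M. Błaszak, K. Marciniak, Classical and quantum superintegrability of Stäckel systems, SIGMA 13 (2017), 008.

[7] E. G. Kalnins, W. Miller Jr., S. Post, Coupling constant metamorphosis and $N$th order symmetries in classical and quantum mechanics, arXiv:0908.4393.

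[8] W. Miller Jr., S. Post, P. Winternitz, Classical and quantum superintegrability with applications, arXiv:1309.2694.

[9] B. Enriquez, V. Rubtsov, Commuting families in skew fields and quantization of Beauville's fibration, arXiv:math/0112276.

[10] O. Babelon, M. Talon, Riemann surfaces, separation of variables and classical and quantum integrability, arXiv:hep-th/0209071.

[11] A. Chervov, G. Falqui, Manin matrices and Talalaev's formula, arXiv:0711.2236.

[12] J. M. Kress, V. S. Matveev, Self-adjoint quantization of Stäckel integrable systems, arXiv:2501.18082.

[13] A. I. Virozub, V. I. Matsaev, The spectral properties of a certain class of self-adjoint operator functions, Funct. Anal. Appl. 8 (1974), 1–9.

[14] F. V. Atkinson, *Multiparameter Eigenvalue Problems*, Academic Press, 1972.

[15] M. Bordemann, H.-C. Herbig, S. Waldmann, BRST cohomology and phase space reduction in deformation quantisation, arXiv:math/9901015.

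[16] S. Gutt, S. Waldmann, Involutions and representations for reduced quantum algebras, arXiv:0911.1649.

[17] P. Griffiths, J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978, Chapter 5.

[18] J. L. Taylor, The analytic-functional calculus for several commuting operators, Acta Math. 125 (1970), 1–38.

[19] M. Bordemann, E. Meinrenken, M. Schlichenmaier, Toeplitz quantization of Kähler manifolds and $gl(N)$, $N\to\infty$ limits, Comm. Math. Phys. 165 (1994), 281–296.

[20] M. Schlichenmaier, Deformation quantization of compact Kähler manifolds by Berezin–Toeplitz quantization, arXiv:math/9910137.

[21] M. Zworski, *Semiclassical Analysis*, AMS, 2012, Chapters 4 and 13.

[22] M. Gaudin, Diagonalisation d'une classe d'hamiltoniens de spin, J. Physique 37 (1976), 1087–1098.
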